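\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\tb}{\mathtt{tb}}
\newcommand{\tw}{\mathtt{tw}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\rc}{r_{\mathrm{c}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The diffeotopy group of $S^1\times S^2$]{The diffeotopy group
of $S^1\times S^2$\\via surgery and rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Gluck identifies the diffeotopy group of $S^1\times S^2$ with
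$\Z_2\oplus\Z_2\oplus\Z_2$. We deduce it from the classical theorems of
Alexander, Smale and Cerf by means of one surgery move and one rescaling
formula. We also give a short proof, based on the Bennequin inequality, of
the theorem of Ding and Geiges that Fraser's Legendrian knots in
$S^1\times S^2\# S^1\times S^2$ are pairwise not Legendrian isotopic.
\end{abstract}

\maketitle

\section{Introduction}
The isotopy classes of diffeomorphisms of a manifold $M$,
orientation-reversing ones included, form its {\em diffeotopy group}
$\D(M)=\pi_0(\Diff(M))$. This note is about the isomorphism
\[ \D(S^1\times S^2)\cong\Z_2\oplus\Z_2\oplus\Z_2.\]

Several proofs are available. The original one, for homeomorphisms, is due
to Gluck~\cite{gluc62}; the recent survey \cite[Section~3]{surv26} presents
its main part in six steps. Laudenbach~\cite{laud73} treated connected sums
of copies of $S^1\times S^2$ with the help of his theorem that homotopic
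essential spheres are isotopic. Brendle, Broaddus and Putman~\cite{bbp23}
simplified his argument, taking that theorem as given.
Hatcher~\cite{hatc81} found the homotopy type of $\Diff(S^1\times S^2)$,
using the Smale conjecture. Ding and Geiges~\cite{dige10} kept the first
stage of Gluck's proof and continued with contact topology: the uniqueness of
the tight contact structure, a theorem of Colin on spheres, a Legendrian light
bulb trick, and a theorem of Giroux on spaces of contact elements. In the
smooth category all these proofs depend on Cerf's theorem $\D(S^3)=\Z_2$, or
on a strengthening of it.

Our purpose is to give a shorter passage from Cerf's theorem to Gluck's.
The first stage of Gluck's argument, as reproduced in~\cite{dige10}, separates
two spheres by repeatedly finding a ball between them and pushing across it.
An $h$-cobordism argument then shows that disjoint spheres are parallel.
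Instead, we surger one of the spheres and retain only the information that one
of the two pieces is non-separating. This reduces the problem to disjoint
spheres, which are dealt with by the rescaling $e(t\bfx)/t$ of an embedded
ball. The same rescaling completes the proof once a sphere has been fixed.
Thus there is no pushing across balls, no $h$-cobordism, no curve to be
unknotted, and no contact topology. The individual devices are classical, and
they are credited where they occur; what we offer here is their
arrangement. Section~\ref{section:group} contains the statements, and
Sections \ref{section:sphere} and~\ref{section:reduction} the main argument.

Section~\ref{section:knots} is independent of the others. There we give a
new proof of \cite[Theorem~9]{dige10}, which distinguishes a family of
Legendrian knots going back to Fraser~\cite{fras96}. The other application
in~\cite{dige10}, to the fundamental group of the space of contact structures,
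requires information about contact isotopies and is not considered here.

\section{Three involutions up to isotopy}
\label{section:group}
Put $M=S^1\times S^2$, where $S^1=\R/2\pi\Z$ and $S^2\subset\R^3$ is the
boundary of the unit ball~$D^3$. The action on $H_1(M)\cong\Z$ and
$H_2(M)\cong\Z$ defines a homomorphism
\[ \Phi\co\D(M)\longrightarrow\{\pm1\}\times\{\pm1\}.\]
With $r_\theta\in\SO_3$ denoting rotation by $\theta$ about the third
coordinate axis, set
\[ s(\theta,\bfx)=(-\theta,\bfx),\qquad
a(\theta,\bfx)=(\theta,-\bfx),\qquad
r(\theta,\bfx)=(\theta,r_\theta\bfx).\]
The maps $s$ and $a$ are commuting involutions, and $\Phi$ takes the subgroup
$\langle[s],[a]\rangle$ isomorphically onto $\{\pm1\}\times\{\pm1\}$.
As in \cite{dige10} and~\cite{bbp23}, we detect $r$ by its effect on a
framing.

\begin{lem}
\label{lem:r}
The class $[r]$ is a non-trivial element of $\ker\Phi$.
\end{lem}

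\begin{proof}
The map $r$ fixes every point of the sphere $S_0:=\{0\}\times S^2$ and of the
circle $C:=S^1\times\{(0,0,1)\}$, so $[r]\in\ker\Phi$.

Trivialise $TM$ by sending
$(\lambda\partial_\theta,\bfv)\in T_{(\theta,\bfx)}M$ to
$\lambda\bfx+\bfv\in\R^3$. The differential of a diffeomorphism then becomes a
map $M\to\GL_3$, whose homotopy class is an isotopy invariant. For the
identity this map is constant. For $r$, its restriction to $C$ is the loop
$\theta\mapsto r_\theta$, which generates $\pi_1(\GL_3^+)=\Z_2$.
\end{proof}

The work lies in the corresponding upper bound.

\begin{prop}
\label{prop:kernel}
The group $\ker\Phi$ has at most two elements.
\end{prop}

Granting this, $\ker\Phi=\{[\id],[r]\}$. Conjugation preserves this set and
hence fixes~$[r]$. So $\D(M)$ is the direct product of $\ker\Phi$ and
$\langle[s],[a]\rangle$, and we obtain Gluck's theorem.

\begin{thm}
\label{thm:gluck}
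The group $\D(S^1\times S^2)$ is isomorphic to $\Z_2\oplus\Z_2\oplus\Z_2$,
with basis $[s]$, $[a]$, $[r]$.
\end{thm}

In the proof of Proposition~\ref{prop:kernel} we quote three results,
which concern only $\R^3$ and~$S^2$.

\begin{itemize}
\item[(A)] {\em Alexander's theorem} \cite[Theorem~1.1]{hatc07}. Every
smoothly embedded $2$-sphere in $\R^3$ bounds a smoothly embedded ball.
\item[(S)] {\em The theorem of Munkres and Smale} \cite{munk60,smal59}. Every
orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity.
\item[(C)] {\em Cerf's theorem} \cite{cerf68}. The group of diffeomorphisms of
$\R^3$ supported in a given closed round ball is path-connected.
\end{itemize}

Statement (C) is the usual reformulation of $\D(S^3)=\Z_2$. Otherwise we
use only general differential topology: transversality, uniqueness of tubular
neighbourhoods, and isotopy extension~\cite{hirs76}. The last of these is also
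needed with parameters, in the form that restricting diffeomorphisms to a
compact submanifold defines a fibration~\cite{pala60}.

\section{Straightening a $2$-sphere}
\label{section:sphere}
We begin with the rescaling familiar from the proof of the disc theorem.

\begin{lem}
\label{lem:rescale}
The space of embeddings $e\co D^3\to\R^3$ deformation retracts onto~$\OO_3$,
by a deformation that preserves the condition $e(0)=0$.
\end{lem}

\begin{proof}
Translate $e$ until $e(0)=0$. The embeddings
\[ e_t(\bfx)=\frac{e(t\bfx)}{t}=\int_0^1(T_{ut\bfx}e)(\bfx)\,du\]
extend smoothly to $t=0$, and they join $e=e_1$ to the linear map $e_0=T_0e$.
Finally, retract $\GL_3$ onto $\OO_3$ by the Gram--Schmidt process.
\end{proof}

From now on we identify $M\setminus S_0$ with $\R^3\setminus\{0\}$ by
\[ (\theta,\bfx)\longmapsto\tan(\theta/4)\,\bfx,\qquad 0<\theta<2\pi.\]
The unit sphere corresponds to $\{\pi\}\times S^2$. Recall that a closed
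connected surface separates $M$ if and only if its class in $H_2(M;\Z_2)$
vanishes.

\begin{lem}
\label{lem:sphere}
Every non-separating $2$-sphere $S\subset M$ is ambient isotopic to~$S_0$.
\end{lem}

\begin{proof}
Make $S$ transverse to~$S_0$. We use induction on the number $n$ of circles in
$S\cap S_0$.

If $n=0$, then $S$ lies in $\R^3\setminus\{0\}$, and by (A) it bounds a ball
$e(D^3)\subset\R^3$. The origin is an interior point of this ball, or else $S$
would bound a ball in~$M$. So we may choose $e$ with $e(0)=0$. During the
deformation of Lemma~\ref{lem:rescale} the centre of the ball stays at the
origin, and therefore its boundary stays in $\R^3\setminus\{0\}\subset M$.
This is an isotopy from $S$ to $\{\pi\}\times S^2$, which is in turn
isotopic to~$S_0$.

If $n>0$, a circle of intersection that is innermost in $S_0$ bounds a disc
$\Delta\subset S_0$ with $\Delta\cap S=\partial\Delta$. Take a parallel copy
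of $S$ on the side from which $\Delta$ approaches it. This copy cuts out a
slightly smaller disc $\Delta'\subset\Delta$. Surger the copy along~$\Delta'$:
remove a thin annulus around $\partial\Delta'$ and insert two discs parallel
to~$\Delta'$, one on either side of~$S_0$. The result is a pair of spheres
$S',S''$ that are disjoint from $S$ and meet $S_0$ transversely in $n-1$
circles altogether. Since
\[ [S']+[S'']=[S]\neq0\in H_2(M;\Z_2),\]
one of them, say $S'$, is non-separating. By induction there is an ambient
isotopy taking $S'$ to~$S_0$. It takes $S$ to a non-separating sphere
disjoint from~$S_0$, and the case $n=0$ applies.
\end{proof}

\begin{rem}
Surgery along innermost discs is the method of Hatcher
\cite{hatc81,hatc95}, who applies it to families and to systems of spheres.
For a single sphere, one of the two pieces can simply be discarded: we never
need to know whether $S''$ bounds a ball, or where that ball lies.
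\end{rem}

\section{Reduction to a space of embedded balls}
\label{section:reduction}
Let $G$ be the group of diffeomorphisms of $\R^3$ that are the identity on
$\{|\bfx|\geq2\}$, and let $G'\subset G$ consist of those that are also the
identity on~$D^3$. The complement $U$ in $M$ of the shell $\{1<|\bfx|<2\}$ is a
closed tubular neighbourhood of~$S_0$. We may thus regard $G'$ as the group
of diffeomorphisms of $M$ that are the identity on~$U$.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $[f]\in\ker\Phi$. By Lemma~\ref{lem:sphere} we may assume $f(S_0)=S_0$.
Then $f$ preserves the orientation of~$S_0$, because $S_0$ generates $H_2(M)$.
It also preserves the coorientation, because $S_0$ has intersection number
$\pm1$ with a generator of $H_1(M)$. By (S) and isotopy extension we can make
$f$ the identity on~$S_0$. By the uniqueness of tubular neighbourhoods we can
then make it the identity on~$U$. Hence every element of $\ker\Phi$ is
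represented in~$G'$, and it suffices to show that $G'$ has at most two path
components.

Let $\E$ be the space of orientation-preserving embeddings of $D^3$ in
$\{|\bfx|<2\}\cong\R^3$. Restriction to $D^3$ is a fibration $G\to\E$ with
fibre~$G'$, so there is an exact sequence
\[ \pi_1(\E)\longrightarrow\pi_0(G')\longrightarrow\pi_0(G).\]
The group on the right is trivial by~(C). The group on the left is
$\pi_1(\SO_3)=\Z_2$ by Lemma~\ref{lem:rescale}.
\end{proof}

This completes the proof of Theorem~\ref{thm:gluck}.

\begin{rem}
The exact sequence is a standard one; compare \cite[Lemma~2.5]{bbp23}. Since we
only count elements, there is no need to identify its connecting homomorphism,
or to construct an isotopy from $r^2$ to the identity.
\end{rem}

\section{Legendrian knots distinguished by the Bennequin inequality}
\label{section:knots}
Background on contact topology can be found in~\cite{geig08}. Contact
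structures are cooriented, and contactomorphisms preserve the coorientation.

We first recall the knots of \cite[Section~9]{dige10}. Let $\Sigma$ be a
$2$-torus with an open disc removed. Then $\Sigma\times D^2$ is a $4$-ball with
two $1$-handles, and its Stein structure induces the standard contact
structure $\xi_0$ on
\[ M_0:=\partial(\Sigma\times D^2)
=(\Sigma\times S^1)\cup(\partial\Sigma\times D^2)
\cong S^1\times S^2\#S^1\times S^2.\]
Here $S^1=\partial D^2\subset\mathbb{C}$, and corners are understood to be
rounded. The projection $M_0\to\Sigma$ induces an isomorphism on~$H_1$.

Let $L_0$ be the Legendrian attaching circle of the $2$-handle in the standard
Stein diagram of $T^2\times D^2$; see \cite[Examples 4.6.5
and~11.2.4]{gost99}. As a smooth knot it is $\partial\Sigma\times\{0\}$, and
from the diagram one reads off $\tb(L_0)=1$ and $\rot(L_0)=0$. Let $\rc$ be
Gompf's contactomorphism \cite[p.~636]{gomp98} in the class~$[r]$, acting on
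the first summand of~$M_0$. It induces the identity on $H_1(M_0)$, and it takes
the Legendrian circle running once over the first $1$-handle to a
stabilisation of that circle, up to Legendrian isotopy. The knots in question
are
\[ L_k:=\rc^k(L_0),\qquad k\in\Z.\]
Their interest is that they share the knot type and the classical invariants
of~$L_0$.

\begin{thm}[Ding--Geiges]
\label{thm:knots}
If $L_k$ is Legendrian isotopic to $L_{k'}$, then $k=k'$.
\end{thm}

For a Legendrian link $K$ on a surface~$F$, write $\tw(K,F)$ for the total
twisting of the contact planes along $K$ relative to~$F$. We quote two results.

\begin{itemize}
\item[(B)] {\em The Bennequin inequality}, due to Eliashberg~\cite{elia92} in
this generality. If $F$ is a compact, connected, oriented surface with
non-empty Legendrian boundary, embedded in a tight contact $3$-manifold, then
\[ \tw(\partial F,F)+|\rot(\partial F)|\leq-\chi(F).\]
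Here the total rotation number is computed in a trivialisation of the contact
structure over~$F$. (This is the inequality for transverse links, applied to
the two transverse push-offs of~$\partial F$.)
\item[(W)] {\em Waldhausen's theorem} \cite{wald67}, see also
\cite[Section~1.2]{hatc07}. Every incompressible torus in $\Sigma\times S^1$
is isotopic to $\gamma\times S^1$ for a simple closed curve
$\gamma\subset\Sigma$.
\end{itemize}

The plane bundle $\xi_0$ is trivial, since $H^2(\Sigma\times D^2)=0$. Fix a
trivialisation, and use it to define $\rot$ for all oriented Legendrian knots.
In this trivialisation the differential of a contactomorphism $\phi$,
restricted to~$\xi_0$, is a map $M_0\to\GL_2^+\simeq S^1$. Its class
$c_\phi\in H^1(M_0;\Z)$ is invariant under contact isotopy and satisfies
\[ c_\phi[K]=\rot(\phi(K))-\rot(K).\]
If $\phi$ acts trivially on $H_1(M_0)$, it follows that $c_{\phi^n}=nc_\phi$
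for all $n\in\Z$. A stabilisation changes the rotation number, so
$c_{\rc}\neq0$.

\begin{prop}
\label{prop:rot}
Let $\phi$ be a contactomorphism of $(M_0,\xi_0)$ that acts trivially on
$H_1(M_0)$ and maps the set $L_0$ to itself. Then $c_\phi=0$.
\end{prop}

\begin{proof}
Let $\gamma$ be an oriented non-separating simple closed curve in the interior
of~$\Sigma$. Put $K=\gamma\times\{1\}$ and $V=\gamma\times S^1$. Such curves
$K$ generate $H_1(M_0)$. After moving the product structure by an isotopy
supported near~$K$, we may assume that $K$ is Legendrian. Set
$\tau=\tw(K,V)$. We shall show that
\begin{equation}
\label{eqn:bound}
|c_\phi[K]|\leq-2\tau.
\end{equation}
The right-hand side does not depend on~$\phi$, so applying this to all powers
of $\phi$ gives $c_\phi[K]=0$, as required.

{\em The position of $\phi(K)$.} The complement $M_0\setminus L_0$ is
$\Sigma\times S^1$ with an open collar attached, and $\phi(V)$ is an
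incompressible torus in it. By~(W), this torus is isotopic there to some
$\gamma'\times S^1$. It contains $\phi(K)$, so the primitive class
$[\gamma]\in H_1(\Sigma)$ is a multiple of~$[\gamma']$. Thus
$[\gamma']=\pm[\gamma]$, which on a one-holed torus means that the two
unoriented curves are isotopic. We can therefore move $\phi(V)$ to~$V$. This
carries $\phi(K)$ to a simple closed curve on $V$ of degree $1$ over~$\gamma$,
and such a curve is isotopic in $V$ to the graph $\Gamma$ of a map
$u\co\gamma\to S^1$. Reversing these moves, we get a smooth isotopy $g_t$
of~$M_0$, stationary near~$L_0$, with
\[ g_0=\id,\qquad g_1(V)=\phi(V),\qquad g_1(\Gamma)=\phi(K).\]

{\em A surface in a cyclic cover.} Let $\widetilde\Sigma$ be the infinite
cyclic cover of $\Sigma$ obtained by cutting along~$\gamma$, and let
$\widetilde M_0$ be the induced cover of~$M_0$. Denote the consecutive lifts
of $\gamma,K,\Gamma,V$ by $\gamma_j,K_j,\Gamma_j,V_j$, $j\in\Z$. The lifted
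contact structure is tight. Indeed, each compact subset of $\widetilde M_0$
embeds in a finite cyclic cover of~$M_0$, and that cover is Stein filled by the
corresponding cover of $\Sigma\times D^2$.

For $N\neq0$, the part $P$ of $\widetilde\Sigma$ between $\gamma_0$ and
$\gamma_N$ is an annulus with $|N|$ holes. Since there is at least one hole,
we can choose a map $v\co P\to S^1$ equal to $1$ on $\gamma_0$ and to $u$
on~$\gamma_N$. To the graph of $v$ add the annuli
\[ \{(p,\rho\,v(p))\co p\in P\cap\partial\widetilde\Sigma,\ 0\leq\rho\leq1\}.\]
This gives a surface $F\subset\widetilde M_0$ with $\chi(F)=-|N|$, bounded by
$K_0$, $\Gamma_N$ and $|N|$ lifts of~$L_0$. Orient $F$ so that $\Gamma_N$ and
$-K_0$ belong to its oriented boundary.

Along a lift of~$L_0$, the framing given by $F$ differs from the lifted
Seifert framing by the degree of $v$ on the boundary of the corresponding hole.
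The total degree of $v$ on $\partial P$ is zero. So the degrees on the holes
add up to $\pm\deg u$, with a sign that changes with the sign of~$N$. Since
$\tb(L_0)=1$, we can fix the sign of $N$ so that the total twisting relative to
$F$ along the lifts of $L_0$ is
\[ |N|+|\deg u|\geq|N|.\]

{\em Moving one end of the surface.} Lift $g_t$ to an isotopy
$\widetilde g_t$ of $\widetilde M_0$ starting at the identity. Multiply its
generating vector field by a function, independent of~$N$, that vanishes near
$K_0$ and equals $1$ outside a compact set. The new vector field is bounded in
a lifted metric, so it generates an isotopy~$h_t$. This isotopy is stationary
near $K_0$ and near the lifts of~$L_0$. For $|N|$ large, the track of $V_N$
under $\widetilde g_t$ avoids the compact set, so $h_t=\widetilde g_t$
near~$V_N$.

The surface $F'=h_1(F)$ therefore has Legendrian boundary, made up of $-K_0$,
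a lift of $\phi(K)$, and the same lifts of $L_0$ as before. The twisting along
the latter is unchanged. As $F$ is transverse to $V_0$ and~$V_N$, it induces
the same framings on $K_0$ and $\Gamma_N$ as these tori do. So the twisting
relative to $F'$ is $\tau$ along~$K_0$, and $\tw(\phi(K),\phi(V))=\tau$ along
the lift of~$\phi(K)$. Computing in the lifted trivialisation and using
$\rot(L_0)=0$, we find $\rot(\partial F')=c_\phi[K]$. Now (B) gives
\[ 2\tau+|N|+|c_\phi[K]|\leq-\chi(F')=|N|,\]
which is~\eqref{eqn:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Suppose that $L_k$ and $L_{k'}$ are Legendrian isotopic, even as unoriented
knots. Then so are $\rc^{k-k'}(L_0)$ and~$L_0$. Legendrian isotopies extend to
contact isotopies \cite[Theorem~2.6.2]{geig08}, so $\rc^{k-k'}$ is contact
isotopic to a contactomorphism $\phi$ with $\phi(L_0)=L_0$. By
Proposition~\ref{prop:rot} we have $0=c_\phi=(k-k')\,c_{\rc}$, and hence
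$k=k'$.
\end{proof}

\begin{rem}
The idea of deriving the contradiction from the effect of $\rc$ on rotation
numbers is taken from~\cite{dige10}. The proof given there passes to $T^3$ by
contact surgery. It uses results on Stein fillings of~$T^3$, Ghiggini's
classification of linear Legendrian curves, and Giroux's theorem on
contactomorphisms of spaces of contact elements (for which
see~\cite{gima17}). The estimate~\eqref{eqn:bound} replaces all of these.
Applying the Bennequin inequality in a covering space is an established
technique, familiar from the study of tight contact structures on~$T^3$;
see~\cite{kand97}.
\end{rem}

\end{document}
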